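# A short proof of completeness and decidability for the logic of temporal dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baltag, van Benthem and Li proved that their logic LTD of dependence in arbitrary dynamical systems is completely axiomatized and decidable. We derive both results from one elementary construction. It builds a dynamical system by adding one orbit at a time, while maintaining a single condition on pairs of states. We also obtain a doubly exponential time bound, and show that allowing the empty set of variables makes the logic undecidable.

## 1. Previous results and what is new

The static logic of functional dependence, LFD, was axiomatized and shown decidable by Baltag and van Benthem [2]. Koudijs [5] proved its finite model property, and van Benthem, ten Cate and Koudijs [6] related it to the guarded fragment.

The logic LTD of Baltag, van Benthem and Li [1] adds next-value terms and a next-time modality. Their main theorem [1, §6] is that LTD has a sound and complete Hilbert calculus and is decidable. The only earlier proof I know is theirs. It occupies §§6.2–6.5 and five appendices, and has two parts.

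* **Completeness.** The canonical model is shown to satisfy the seven conditions of an auxiliary semantics. It is unravelled into a tree, on which agreement is defined by pairs of chains with equally many time steps. An analysis of these chains yields a relational model and a p-morphism. A quotient then gives a dynamical model.
* **Decidability.** A separate filtration interprets all of the infinitely many modalities and dependence atoms on a finite set of types. The seven conditions are verified again, through long case distinctions.

The proof below replaces both parts with one model construction, based on two observations.

1. It suffices to maintain that *any two simultaneous states are compatible over the set of terms on which they agree*. Compatibility is preserved by intersection and by a time step (Lemma 3). Hence a new state can be added together with its whole future (Lemma 5), and no paths need to be analysed.
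2. All variables can be given dummy values beyond the temporal depth of the formula. The construction therefore runs directly on finite types and returns an actual dynamical system. Nothing needs to be checked about formulas outside the finite fragment.

No auxiliary semantics for the full language, p-morphism or quotient is needed. The proof uses no result about LFD or LTD, only Lindenbaum's lemma and elementary modal reasoning.

Several ingredients are borrowed. Quasimodels are familiar from guarded logic [3], and step-by-step constructions from modal logic [4, §4.6]. Comparing types by free variables, and giving a witness fresh values outside a dependence closure, come from [2]. Dependence-closed agreement sets appear in the bisimulations of [5]. Stratifying types by temporal depth comes from [1].

Section 2 states the theorem, and Sections 3–6 prove it. Section 7 contains additional results that the proof does not use.

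## 2. The theorem

**Language.** Fix a finite nonempty set $V$ of variables and a set of predicate symbols. Arities are positive, as axiom (Intro) below presupposes. The *terms* are the expressions $\bigcirc^m v$ with $v\in V$ and $m\ge 0$. The letters $X,Y,Z$ always denote finite **nonempty** sets of terms. The formulas are

$$\varphi::=P\bar x\mid D_Xy\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Box_X\varphi\mid\bigcirc\varphi .$$

The first two kinds are *atoms*. Our $\Box_X$ is written $\mathsf D_X$ in [1]. We abbreviate $\bigwedge_{y\in Y}D_Xy$ to $D_XY$, and apply $\bigcirc$ to sets and tuples of terms elementwise.

**Semantics.** A *dynamical model* consists of a set $S$ of states, a map $g:S\to S$, a value $v(s)$ for every $v\in V$ and $s\in S$, and a relation $I(P)$ on values for every predicate $P$. Distinct states must differ in the value of some variable.

Put $(\bigcirc^m v)(s)=v(g^ms)$, and write $s=_Xt$ if $x(s)=x(t)$ for all $x\in X$. The Boolean clauses are as usual, and

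$$
\begin{aligned}
s\models P\bar x&\iff \bar x(s)\in I(P),\\
s\models D_Xy&\iff s=_yt\text{ for all }t\text{ with }s=_Xt,\\
s\models\Box_X\varphi&\iff t\models\varphi\text{ for all }t\text{ with }s=_Xt,\\
s\models\bigcirc\varphi&\iff gs\models\varphi .
\end{aligned}
$$

A *standard relational model* has equivalence relations $=_v$ in place of values. They are extended to terms by $s=_{\bigcirc x}t\iff gs=_xgt$, and to sets by intersection. The map $g$ must preserve $=_V$. Each atom $P\bar x$ is assigned a truth set that is a union of $=_{\{\bar x\}}$-classes, and $P(\bigcirc\bar x)$ holds at $s$ exactly when $P\bar x$ holds at $gs$. (The definition in [1] leaves this last condition unstated. It is necessary, since it is precisely the validity of axiom (At).) Every dynamical model is a standard relational model in the evident way.

**The calculus LTD** of [1] consists of classical propositional logic, the S5 axioms and necessitation for each $\Box_X$, distribution and necessitation for $\bigcirc$, and the following axioms.

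| Name | Axiom |
|---|---|
| (Intro) | $P\bar x\to\Box_{\{\bar x\}}P\bar x$ and $D_Xy\to\Box_XD_Xy$ |
| (Ref) | $D_Xx$, for $x\in X$ |
| (Trans) | $D_XY\wedge D_YZ\to D_XZ$ |
| (Transfer) | $D_XY\wedge\Box_Y\varphi\to\Box_X\varphi$ |
| (Det) | $D_V{\bigcirc}v$, for $v\in V$ |
| (Fun) | $\bigcirc\neg\varphi\leftrightarrow\neg{\bigcirc}\varphi$ |
| (At) | $\bigcirc P\bar x\leftrightarrow P(\bigcirc\bar x)$ |
| (N1) | $\bigcirc\Box_X\varphi\to\Box_{\bigcirc X}{\bigcirc}\varphi$ |
| (N2) | $\bigcirc D_Xy\to D_{\bigcirc X}{\bigcirc}y$ |

It also has a substitution rule: from $\varphi$ infer $\sigma\varphi$, where $\sigma$ replaces each variable $v$ by $\bigcirc v$. A set of formulas is *consistent* if no finite conjunction of its members is refutable.

**Theorem 1** (Baltag–van Benthem–Li).

* **(a)** Every theorem of LTD is valid in all standard relational models, hence in all dynamical models.
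* **(b)** Every consistent set of formulas is satisfiable in a dynamical model, hence in a standard relational model.
* **(c)** Satisfiability of formulas is decidable.

## 3. Soundness and two derivations

*Proof of Theorem 1(a).* The substitution rule is redundant. Indeed, $\sigma$ maps instances of the other rules to instances of the same rules, and maps every axiom other than (Det) to an axiom. It maps (Det) to $D_{\bigcirc V}{\bigcirc}{\bigcirc}v$, which follows from (Det) by necessitation and (N2).

The modal axioms and rules, including (Fun), are sound because each $=_X$ is an equivalence relation and $g$ is a function. The formula $D_XY$ says that the current $=_X$-class lies inside one $=_Y$-class. This gives (Ref), (Trans), (Transfer) and the second half of (Intro). The first half of (Intro), (Det) and (At) restate the conditions on models. Finally, (N1) and (N2) follow from $s=_{\bigcirc X}t\iff gs=_Xgt$. ∎

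Define the *support* of a formula, a finite nonempty set of terms, by

$$
\begin{gathered}
\operatorname{supp}P\bar x=\{\bar x\},\qquad
\operatorname{supp}D_Xy=\operatorname{supp}\Box_X\varphi=X,\qquad
\operatorname{supp}\neg\varphi=\operatorname{supp}\varphi,\\
\operatorname{supp}(\varphi\wedge\psi)=\operatorname{supp}\varphi\cup\operatorname{supp}\psi,\qquad
\operatorname{supp}{\bigcirc}\varphi=\bigcirc\operatorname{supp}\varphi .
\end{gathered}
$$

**Lemma 2.** (a) $\vdash D_Vx$ for every term $x$. (b) $\vdash\varphi\to\Box_{\operatorname{supp}\varphi}\,\varphi$ for every formula $\varphi$.

*Proof.* (a) For $x\in V$ use (Ref). From $\vdash D_Vx$, necessitation and (N2) give $\vdash D_{\bigcirc V}{\bigcirc}x$. Then (Det) and (Trans) give $\vdash D_V{\bigcirc}x$.

(b) We use induction on $\varphi$. Atoms are covered by (Intro), and boxed formulas by axiom 4. For conjunctions, use $\vdash\Box_Y\psi\to\Box_X\psi$ for $Y\subseteq X$, which follows from (Ref) and (Transfer).

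For the other two cases, suppose $\vdash\psi\to\Box_X\psi$. By axiom T, the formulas $\psi$ and $\Box_X\psi$ are provably equivalent, so axiom 5 gives $\vdash\neg\psi\to\Box_X\neg\psi$. Also $\vdash\bigcirc\psi\to\bigcirc\Box_X\psi$, so (N1) gives $\vdash\bigcirc\psi\to\Box_{\bigcirc X}{\bigcirc}\psi$. ∎

## 4. Quasimodels

The *depth* of a term is $d(\bigcirc^mv)=m$. For formulas put $d(\bigcirc\varphi)=d(\varphi)+1$. The depth of any other formula is the greatest depth of its immediate constituents, whether these are formulas or terms, subscripts included.

Fix a nonempty set $\Sigma$ of formulas, and let $k\in\mathbb N\cup\{\infty\}$ be the supremum of their depths. Discard the predicates that do not occur in $\Sigma$. Let $\Phi$ consist of all formulas $\bigcirc^j\psi$, where $j\ge0$ and $\psi$ is either an arbitrary atom or a subformula of a member of $\Sigma$. The terms and formulas that matter at time $n\in\mathbb N$ are

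$$T_n=\{x: n+d(x)\le k\},\qquad \Phi_n=\{\psi\in\Phi: n+d(\psi)\le k\}.$$

The set $\Phi_n$ is closed under subformulas, and all terms and supports of its members lie within $T_n$. If $\Sigma$ is finite, then $T_n$ and $\Phi_n$ are finite, and they are empty for $n>k$.

For a set $A$ of terms or of formulas, put $A^+=\{\alpha:\bigcirc\alpha\in A\}$. Then $T_n^+=T_{n+1}$ and $\Phi_n^+=\Phi_{n+1}$.

An *$n$-type* is a set $\Gamma\subseteq\Phi_n$ that satisfies the following conditions whenever the formulas mentioned lie in $\Phi_n$.

* **(T1)** $\neg\psi\in\Gamma$ iff $\psi\notin\Gamma$; and $\psi\wedge\chi\in\Gamma$ iff $\psi,\chi\in\Gamma$.
* **(T2)** If $\Box_X\psi\in\Gamma$, then $\psi\in\Gamma$.
* **(T3)** $D_Vy\in\Gamma$.
* **(T4)** $\bigcirc P\bar x\in\Gamma$ iff $P(\bigcirc\bar x)\in\Gamma$.
* **(T5)** If $\bigcirc D_Xy\in\Gamma$, then $D_{\bigcirc X}{\bigcirc}y\in\Gamma$.

In (T4) and (T5) the two formulas have equal depth, so if one lies in $\Phi_n$, so does the other.

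Let $\Gamma,\Delta$ be $n$-types, and let $C$ be any subset of $T_n$. We call $\Gamma$ and $\Delta$ *compatible over $C$*, written $\Gamma\sim_C\Delta$, if

* **(C1)** $\Gamma$ and $\Delta$ contain the same formulas with support included in $C$;
* **(C2)** $D_Xy\in\Gamma$ and $X\subseteq C$ imply $y\in C$.

This relation is symmetric, because $D_Xy$ has support $X$. Clearly $\Gamma\sim_{T_n}\Gamma$.

A *quasimodel for $\Sigma$* is a sequence $(Q_n)_{n\in\mathbb N}$, where $Q_n$ is a set of $n$-types, some member of $Q_0$ includes $\Sigma$, and every $\Gamma\in Q_n$ satisfies the following.

* **(Q1)** $\Gamma^+\in Q_{n+1}$.
* **(Q2)** If $D_Xy\in\Phi_n\setminus\Gamma$, then $\Gamma\sim_C\Gamma$ for some $C\supseteq X$ with $y\notin C$.
* **(Q3)** If $\Box_X\psi\in\Phi_n\setminus\Gamma$, then $\Gamma\sim_C\Delta$ for some $C\supseteq X$ and some $\Delta\in Q_n$ with $\psi\notin\Delta$.

**Lemma 3.** Let $\Gamma,\Delta,\Theta\in Q_n$.

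* **(a)** If $\Gamma\sim_C\Delta$ and $\Delta\sim_{C'}\Theta$, then $\Gamma\sim_{C\cap C'}\Theta$.
* **(b)** If $\Gamma\sim_C\Delta$, then $\Gamma^+\sim_{C^+}\Delta^+$.

*Proof.* (a) Condition (C1) is clear. Suppose $D_Xy\in\Gamma$ and $X\subseteq C\cap C'$. Then $y\in C$. Also $D_Xy\in\Delta$, so $y\in C'$.

(b) If $\operatorname{supp}\psi\subseteq C^+$, then $\operatorname{supp}{\bigcirc}\psi\subseteq C$, which gives (C1). Suppose $D_Xy\in\Gamma^+$ and $X\subseteq C^+$. Then $D_{\bigcirc X}{\bigcirc}y\in\Gamma$ by (T5), and $\bigcirc X\subseteq C$. Hence $\bigcirc y\in C$, that is, $y\in C^+$. ∎

**Proposition 4.** If $\Sigma$ is consistent, it has a quasimodel.

*Proof.* Put
$$Q_n=\{M\cap\Phi_n: M\text{ is maximal consistent}\}.$$
These sets are $n$-types by axiom T, Lemma 2(a), (At) and (N2). By Lindenbaum's lemma, some member of $Q_0$ includes $\Sigma$.

Let $\Gamma=M\cap\Phi_n$. The set $M^+$ contains all theorems, is closed under modus ponens, and by (Fun) contains exactly one of $\psi,\neg\psi$ for each $\psi$. So it is maximal consistent. Since $\Gamma^+=M^+\cap\Phi_{n+1}$, condition (Q1) holds.

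Given $X\subseteq T_n$, put
$$C=\{y\in T_n:D_Xy\in M\}.$$
Then $X\subseteq C$ by (Ref), and (C2) holds for $\Gamma$ and $C$ by (Trans). This proves (Q2).

For (Q3), suppose $\Box_X\psi\in\Phi_n\setminus\Gamma$. The set $\{\chi:\Box_X\chi\in M\}\cup\{\neg\psi\}$ is consistent, since otherwise necessitation and distribution would put $\Box_X\psi$ in $M$. Extend it to a maximal consistent set $M'$.

Let $\chi\in M$ have support $Y\subseteq C$. Then $D_XY\in M$, and $\Box_Y\chi\in M$ by Lemma 2(b). So $\Box_X\chi\in M$ by (Transfer), and hence $\chi\in M'$. This applies equally to negations, so $M$ and $M'$ agree on all formulas with support in $C$. Thus $\Delta=M'\cap\Phi_n$ is as required. ∎

## 5. Building the dynamical system

Fix a quasimodel for $\Sigma$. A *point* is a triple $s=(n,\Gamma_s,a_s)$, where $n$ is its *time*, $\Gamma_s\in Q_n$, and $a_s$ is a function assigning an arbitrary *label* to each term in $T_n$. Its successor is the point

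$$gs=\bigl(n+1,\ \Gamma_s^+,\ x\mapsto a_s(\bigcirc x)\bigr).$$

For points $s,t$ of the same time $n$, put

$$E(s,t)=\{x\in T_n:a_s(x)=a_t(x)\}.$$

Note that $E(gs,gt)=E(s,t)^+$. A *network* is a set $N$ of points, closed under $g$, such that

$$\Gamma_s\sim_{E(s,t)}\Gamma_t\quad\text{for all }s,t\in N\text{ of the same time.}\tag{1}$$

Condition (1) is automatic when $s=t$. So the orbit $\{s,gs,g^2s,\dots\}$ of a point is a network. The union of a chain of networks is also a network.

A *request* of $N$ is a triple $(s,C,\Delta)$, where $s\in N$ has some time $n$, $\Delta\in Q_n$, and $\Gamma_s\sim_C\Delta$. A point $t$ of time $n$ *meets* the request if $\Gamma_t=\Delta$ and $E(s,t)=C$.

**Lemma 5.** Every request of a network $N$ is met in some network $N'\supseteq N$.

*Proof.* Let the request be $(s,C,\Delta)$, with $s$ of time $n$. Choose a label $*$ not used in $N$. Let $t=(n,\Delta,a_t)$, where $a_t$ equals $a_s$ on $C$ and equals $*$ elsewhere. Then $t$ meets the request. Put
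$$N'=N\cup\{t,gt,g^2t,\dots\}.$$

At most one point is added at each time. So we need only check (1) for $t'=g^it$ and a point $u\in N$ of the same time. Put $s'=g^is\in N$. Then

$$\Gamma_{t'}\sim_{E(t',s')}\Gamma_{s'}\sim_{E(s',u)}\Gamma_u .$$

The first relation follows from $i$ applications of Lemma 3(b), and the second from (1) for $N$. Wherever $t'$ differs from $s'$, it carries the label $*$, which $u$ does not use. Therefore

$$E(t',u)=E(t',s')\cap E(s',u),$$

and Lemma 3(a) finishes the proof. ∎

**Proposition 6.** If $\Sigma$ has a quasimodel, it is satisfiable in a dynamical model.

*Proof.* **States.** Choose a point $s_0$ of time $0$ with $\Sigma\subseteq\Gamma_{s_0}$, and let $N_0$ be its orbit. To obtain $N_{j+1}$ from $N_j$, well-order the requests of $N_j$ and meet them in turn by Lemma 5, taking unions at limits. Then $S=\bigcup_jN_j$ is a network that meets all its own requests. Our dynamical system is $(S,g)$.

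**Values.** For $s$ of time $n$, adopt the convention $a_s(x)=0$ when $x\notin T_n$. Define

$$v(s)=(v,n,a_s(v)),\qquad I(P)=\{\bar y(t):t\in S,\ P\bar y\in\Gamma_t\}.$$

By the definition of $g$,

$$x(s)=(v,\ n+m,\ a_s(x))\qquad\text{for }x=\bigcirc^mv.\tag{2}$$

Consequently, for nonempty $X\subseteq T_n$,

$$s=_Xt\iff t\text{ has time }n\text{ and }X\subseteq E(s,t).\tag{3}$$

**Values determine states.** Suppose $s=_Vt$. Then $s$ and $t$ have the same time $n$. If $n>k$, there is only one point of that time. Otherwise $V\subseteq E(s,t)$, so (1), (T3) and (C2) give $E(s,t)=T_n$. Thus $a_s=a_t$, and $\Gamma_s=\Gamma_t$ by (C1). In either case $s=t$, so we have a dynamical model.

**Truth.** We prove by induction on $\varphi$ that, for every $n$ with $\varphi\in\Phi_n$ and every $s\in S$ of time $n$,

$$s\models\varphi\iff\varphi\in\Gamma_s .$$

The Boolean cases follow from (T1). The case $\bigcirc\psi$ follows from $\Gamma_{gs}=\Gamma_s^+$ and $\psi\in\Phi_{n+1}$.

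*Case $P\bar x$.* By the definition of $I(P)$, it suffices to prove the following statement. If $s,t\in S$ have times $n,n'$, if $P\bar x\in\Phi_n$ and $P\bar y\in\Phi_{n'}$, and if $\bar x(s)=\bar y(t)$, then $P\bar x\in\Gamma_s$ iff $P\bar y\in\Gamma_t$.

By symmetry, assume $n'=n+j$ with $j\ge0$. The first two coordinates in (2) show that $\bar x=\bigcirc^j\bar y$. Hence $\bar y(g^js)=\bar y(t)$, and

$$P\bar x\in\Gamma_s\iff P\bar y\in\Gamma_{g^js}\iff P\bar y\in\Gamma_t .$$

The first equivalence is (T4), used $j$ times. The second follows from (3), (1) and (C1).

*Case $D_Xy$.* Suppose $D_Xy\in\Gamma_s$ and $s=_Xt$. By (3), (1) and (C2), we have $y\in E(s,t)$, so $s=_yt$.

If $D_Xy\notin\Gamma_s$, take $C$ from (Q2), and let $t\in S$ meet the request $(s,C,\Gamma_s)$. By (3), $s=_Xt$ holds and $s=_yt$ fails.

*Case $\Box_X\psi$.* Suppose $\Box_X\psi\in\Gamma_s$ and $s=_Xt$. By (3), (1) and (C1), we have $\Box_X\psi\in\Gamma_t$. So $\psi\in\Gamma_t$ by (T2), and $t\models\psi$ by induction.

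If $\Box_X\psi\notin\Gamma_s$, take $C$ and $\Delta$ from (Q3), and let $t\in S$ meet the request $(s,C,\Delta)$. Then $s=_Xt$ by (3), and $t\not\models\psi$ by induction.

This completes the induction. In particular $s_0\models\Sigma$. ∎

## 6. Completeness and decidability

*Proof of Theorem 1(b) and (c).* Part (b) is Proposition 4 followed by Proposition 6.

For (c), take $\Sigma=\{\varphi\}$. Soundness and the two propositions give

$$\varphi\text{ is satisfiable}\ \Rightarrow\ \Sigma\text{ is consistent}\ \Rightarrow\ \Sigma\text{ has a quasimodel}\ \Rightarrow\ \varphi\text{ is satisfiable}.$$

Here $k$ is finite. For $n>k$ the only $n$-type is $\varnothing$, and we may take $Q_n=\{\varnothing\}$. The sets $T_n$ and $\Phi_n$ are finite and computable from $\varphi$. So there are finitely many candidates for $(Q_0,\dots,Q_k)$, and each can be checked against the definition of a quasimodel. ∎

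## 7. Further consequences and a limit

### A time bound

Let $\ell=|\varphi|+|V|$. Then $|T_0|\le\ell^2$ and $|\Phi_0|\le2^{O(\ell^2)}$. Start with all $n$-types for $n\le k$, keep $Q_{k+1}=\{\varnothing\}$, and repeatedly delete any type that violates (Q1), (Q2) or (Q3).

No member of a quasimodel is ever deleted, and the survivors satisfy all three conditions. So $\varphi$ is satisfiable exactly when some surviving $0$-type contains it. This decides satisfiability in time $2^{2^{O(\ell^2)}}$, even when $V$ is part of the input.

### The fragment without the next-time modality

The calculus LDTV of [1, §2] is obtained by dropping the modality $\bigcirc$ with its axioms and rule. It keeps the terms $\bigcirc^m v$ and the substitution rule. Its completeness also follows from Theorem 1.

In an LTD-derivation, replace every subformula $\bigcirc\psi$ by $\sigma\psi$, working from the inside out. The axioms for the modality become tautologies, its necessitation rule becomes substitution, and all other axioms and rules are preserved. So every valid formula without the modality is provable in LDTV.

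### Empty subscripts

The role of nonempty subscripts in the decidability of LTD is raised among the open problems in [1, §7]. In our proof, nonemptiness gives (3), which stops a modality from looking at other times. The restriction cannot be removed.

**Proposition 7.** Suppose $|V|\ge2$ and infinitely many binary predicates are available. If the universal modality $\Box_\varnothing$ is allowed, then satisfiability in dynamical models is undecidable.

The idea of obtaining a grid from equivalence relations that persist over time is familiar from logics of knowledge with "no learning" [8].

*Proof.* The following tiling problem is undecidable [7]. Given a finite set $B$ and relations $H,U\subseteq B^2$, is there a map $\tau:\mathbb N^2\to B$ such that, for all $m,n$,
$$(\tau(m,n),\tau(m+1,n))\in H,\qquad(\tau(m,n),\tau(m,n+1))\in U\,?$$
(Berger's formulation for $\mathbb Z^2$ is equivalent by compactness.)

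Take distinct variables $v_0,v_1$. Put $p_b=P_b(v_0,v_1)$ for $b\in B$, and put $e_0=R(v_0,v_1)$ and $e_1=\neg e_0$. Let $\theta$ say that exactly one $p_b$ holds and that, for all $i\in\{0,1\}$ and $b\in B$,

$$D_{v_i}{\bigcirc}v_i,\qquad e_i\to\bigcirc e_i,\qquad e_i\to\neg\Box_{v_i}e_i,$$

$$e_i\wedge p_b\to\Box_{v_i}\Bigl(e_i\vee\bigvee_{(b,c)\in H}p_c\Bigr),\qquad p_b\to\bigcirc\bigvee_{(b,c)\in U}p_c .$$

We show that $\Box_\varnothing\theta$ is satisfiable exactly when a tiling exists.

Suppose $\theta$ holds at every state. Write $s\rightsquigarrow t$ if, for some $i$, we have $s=_{v_i}t$, $s\models e_i$ and $t\not\models e_i$. By the first two displayed conjuncts, $g$ preserves $\rightsquigarrow$. By the third, there is an infinite chain $s_0\rightsquigarrow s_1\rightsquigarrow\cdots$. Let $\tau(m,n)$ be the unique $b$ with $g^ns_m\models p_b$. The last two conjuncts make $\tau$ a tiling.

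Conversely, given a tiling $\tau$, take $S=\mathbb N^2$ and
$$g(m,n)=(m,n+1),\qquad v_0(m,n)=(\lfloor m/2\rfloor,n),\qquad v_1(m,n)=(\lceil m/2\rceil,n).$$
Let all other variables be constant. The values of $v_0,v_1$ determine the state. So we can interpret the predicates to make $e_0$ true exactly when $m$ is even, and $p_b$ true exactly when $\tau(m,n)=b$.

Each $v_i$ determines its own next value. If $(m,n)\models e_i$, then its $=_{v_i}$-class is $\{(m,n),(m+1,n)\}$. Hence $\theta$ holds everywhere. ∎
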